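\documentclass[11pt, leqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Ed}{\mathcal{E}^\dag}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Yf}{\mathfrak{Y}}
\newcommand{\Zf}{\mathfrak{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\abs}{\mathrm{abs}}
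\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\WD}{WD}

\title{Algebraicity Theorem and Trace Formula for Overconvergent $F$-isocrystals over Laurent Series Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $k$ be a finite field. We show that a geometrically irreducible $K$-valued overconvergent $F$-isocrystal with finite determinant on a smooth $k((t))$-variety has Weil numbers as Frobenius eigenvalues, and that its traces lie in one number field. We also establish a trace formula for the Weil group acting on the rigid cohomology of Lazda and P\'al, with arbitrary coefficients. As an application, alternating traces on compactly supported cohomology are independent of $\ell$, including $\ell=p$, for possibly singular varieties and compatible coefficients.
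\end{abstract}
\tableofcontents

\section{Introduction}
Let $k$ be a finite field with $q$ elements and characteristic $p$, and put $K=W(k)[1/p]$. The arithmetic of overconvergent $F$-isocrystals over $k$ rests on two results. One is the trace formula \cite{ELS}, which computes the Frobenius trace on cohomology from the traces at points. The other is the crystalline case of Deligne's conjecture \cite[1.2.10]{Del}, proved by Abe, Abe--Esnault and Kedlaya \cite{Abe, AE, KedC} after the $\ell$-adic work of Lafforgue, Deligne and Drinfeld. It says that an irreducible object with finite determinant has Weil numbers as eigenvalues, has traces in one number field and bounded slopes, is pure, and has $\ell$-adic companions.

Over $F=k((t))$, the corresponding objects are the $K$-valued overconvergent $F$-isocrystals of Lazda and P\'al \cite{LP}. Their fibers and cohomology groups are $(\varphi,\nabla)$-modules over the bounded Robba ring, and so give representations of the Weil group $W_F$. Liu proved semistable reduction and finiteness for them \cite{Liu}, and later overholonomicity \cite{Liu2}. The comparisons with $\ell$-adic cohomology that we know of have constant coefficients: Lazda and P\'al treat smooth curves, and Chiarellotto and Lazda \cite{CL} treat smooth proper varieties by replacing them with varieties over a global field. That reduction is not available for general coefficients, because an $F$-isocrystal is not given by finitely many equations over $F$.

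In this paper we prove two theorems for general coefficients. Let $E$ be a geometrically irreducible object of rank $r$ with finite determinant on a smooth $F$-variety. Theorem \ref{thm:main} states that the Frobenius eigenvalues of the fibers $E_x$ are Weil numbers with slopes in $[-\frac{r-1}{2},\frac{r-1}{2}]$, and that one number field contains all traces $\Tr(w\mid E_x)$. Theorem \ref{thm:trace} concerns an arbitrary quasi-projective $F$-scheme $X$ and an element $w\in W_F$ of positive degree. Given finitely many $p$-adic and $\ell$-adic coefficients $E$ on $X$, it provides points $x_j\in X(\ol F)$ fixed by $w$ and rational numbers $c_j$, common to all of them, such that
\[
\sum_i(-1)^i\Tr\bigl(w\mid H^i_c(X,E)\bigr)=\sum_j c_j\Tr(w\mid E_{x_j}).
\]
It follows that pointwise compatible coefficients have compatible cohomology in the Grothendieck group of $W_F$ (Theorem \ref{thm:indep}).

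Both proofs pass to the closed fiber by Liu's theorem. For the algebraicity theorem the difficulty is that irreducibility is lost, first under the alteration and again on the strata of the closed fiber. Each constituent on a stratum is then algebraic only up to its own twist. We call the class of this twist modulo Weil numbers its type. Constituents of different types have no extensions, so the types define idempotents, and these glue along the closed fiber. A base change theorem counts them among the geometric endomorphisms of $E$. Hence only one type occurs.

Several ingredients are adapted from earlier work. Sorting constituents by twists is standard over finite fields; see \cite{DK, DA}. That geometric irreducibility forces arithmetic properties is a theme of Petrov's work in characteristic zero \cite{Pet}. For $\ell\neq p$, independence of $\ell$ for alternating traces over local fields is due to Ochiai \cite{Och}, Vidal \cite{Vid} and, with coefficients, Zheng \cite{Zh}, and we use Galois alterations as they do. The comparison in \S\ref{subsec:comparison} extends an argument of \cite{CL} to coefficients.

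We do not obtain the whole of Deligne's conjecture over $F$. Purity, existence of companions, and independence of $\ell$ in each cohomological degree are proved only under a good reduction hypothesis (Theorem \ref{thm:good}). In general we compare traces, and say nothing about monodromy operators.

\subsection{Structure of this paper}
Section \ref{sec:setup} defines types, recalls rigid cohomology over $F$, and makes semistable reduction equivariant.

Section \ref{sec:finite} collects what we need over finite fields.

Section \ref{sec:closed} expresses fibers and cohomology in terms of the strata of the closed fiber.

Sections \ref{sec:alg} and \ref{sec:trace} prove the algebraicity theorem and the trace formula.

Section \ref{sec:app} contains the applications to cohomology.

\subsection{Notations and conventions}
\begin{itemize}
\item Varieties over $F$ are quasi-projective, and $X$ denotes a quasi-projective $F$-scheme. A dense open subset always means a Zariski open one.
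\item $\ol F$ is an algebraic closure of $F$, with residue field $\ol k$. An element $w\in W_F\subseteq\Aut(\ol F/F)$ has \emph{degree} $n$ if it acts on $\ol k$ by $a\mapsto a^{q^{-n}}$. Its fixed field is $F_w$.
\item A finite extension of $F$ in $\ol F$ is written $F'=k'((t'))$, with $\V'=W(k')$ and $K'=\V'[1/p]$. Its Amice, bounded Robba and Robba rings are $\E_{F'}$, $\Ed_{F'}$ and $\R_{F'}$. Degrees in $W_{F'}\subseteq W_F$ are measured over $F$.
\item Frobenius means the $q$-th power Frobenius, so $\varphi$ is always $K$-linear. Slopes are normalized by $v(q)=1$.
\item $L\subset\ol\Q_p$ is a finite extension of $K$, which we enlarge when convenient. All $F$-isocrystals carry a $K$-linear action of $L$. Ranks, tensor operations and traces are taken over $L$, using a fixed embedding $K^{\mathrm{nr}}\subset\ol\Q_p$.
\item A \emph{$p$-adic coefficient} on $X$ is a $K$-valued overconvergent $F$-isocrystal \cite[Chapter 5]{LP}. An \emph{$\ell$-adic coefficient} is a lisse $\ol\Q_\ell$-sheaf with $\ell\ne p$. A trace on $H^*$ means the alternating sum of the traces.
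\end{itemize}

\section{Set up over Laurent series fields}\label{sec:setup}
\subsection{Weil--Deligne representations and types}
\begin{definition}
A Weil number is an algebraic number $\alpha\in\ol\Q_p^\times$ which is a unit at all finite places not above $p$, and whose complex absolute values all equal one rational power of $q$. Let $\Omega$ be the group of Weil numbers. A type is an element of the uniquely divisible group $\ol\Q_p^\times/\Omega$.

The types of a finite dimensional $L$-vector space with an automorphism $\varphi$ are the classes of the eigenvalues of $\varphi$. The types of a Weil--Deligne representation are the classes $\alpha^{1/n}$, where $\alpha$ runs over the eigenvalues of an element of degree $n\neq0$.
\end{definition}

The last notion is independent of the element, since inertia has finite image.

A $p$-adic coefficient $P$ on $\Spec F_1$, with $F_1/F$ finite, is a $(\varphi,\nabla)$-module over $\Ed_{F_1}$. By the $p$-adic local monodromy theorem, the $K'$-vector space
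\[
D=(P\otimes\R_{F'}[\log t'])^{\nabla=0}
\]
has full rank for a sufficiently large finite normal extension $F'/F_1$. Marmora's representation $\WD(P)$ \cite{Mar} is $D\otimes_{K'\otimes_KL}\ol\Q_p$, where $w\in W_{F_1}$ of degree $n$ acts through the linear operator $w\varphi^n$. By the traces and types of $P$ we mean those of $\WD(P)$.

A \emph{log lattice} of $P_{F'}$ is a finite free $\V'[[t']][1/p]$-module $M$, with a Frobenius structure and a log connection with nilpotent residue $N$, such that $M\otimes\Ed_{F'}=P_{F'}$.

\begin{lemma}\label{lem:lattice}
Let $F'/F_1$ be finite normal and $M$ a log lattice of $P_{F'}$. The types of $P$ are those of $M/t'M$. If $w\in W_{F_1}$ has degree $n$ and its semilinear action on $P_{F'}$ preserves $M$, then
\[
\Tr(w\mid P)=\Tr(w\varphi^n\mid M/t'M).
\]
\end{lemma}
\begin{proof}
By Dwork's trick, $M$ has a basis over the open unit disc in which $t'\partial_{t'}$ has constant matrix $N$. Hence setting $t'=0$ and $\log t'=0$ identifies $D$ with $M/t'M$. The lifts of Frobenius and of $w$ send $t'$ to a unit times $t'^q$ and a unit times $t'$. The identification therefore respects $\varphi$ and $w$ up to factors $\exp(cN)$. These act trivially on the graded pieces of the stable filtration $\ker N^a$.
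\end{proof}

\subsection{Rigid cohomology}\label{subsec:coh}
For a $p$-adic coefficient $E$ on $X$, write $H^i_c(X,E)$ and $H^i(X,E)$ for $\Ed_F$-valued rigid cohomology with and without compact support. We use the following results.

\begin{theorem}[{\cite[Theorem 3.74]{LP}, \cite[\S8.3, Appendix B]{Liu}}]\label{thm:finite}
The spaces $H^i_c(X,E)$, and the spaces $H^i(X,E)$ when $X$ is smooth, are finite dimensional. They commute with finite extensions of $F$ and become Berthelot's rigid cohomology after tensoring with $\E_F$. Poincar\'e duality holds for smooth $X$.
\end{theorem}

These spaces are $(\varphi,\nabla)$-modules \cite[Chapter 5]{LP}. With or without supports, the connection is the boundary map attached to the filtration of the absolute de Rham complex by the multiples of $dt$. So excision sequences, finite pullbacks and Poincar\'e pairings are compatible with $\varphi$ and $\nabla$.

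\begin{lemma}\label{lem:quotient}
Let a finite group $G$ act on a quasi-projective $F$-scheme $T$. Let $\pi:T\to T_0$ be finite and $G$-invariant, with $T/G\to T_0$ a universal homeomorphism. Then $H^i_c(T_0,E)\simeq H^i_c(T,\pi^*E)^G$ for every coefficient $E$ on $T_0$.
\end{lemma}
\begin{proof}
The $\ell$-adic case is standard. In the $p$-adic case, bijectivity of $\pi^*$ can be tested on Berthelot's cohomology over the perfect closure of $F$. By excision and noetherian induction we may shrink $T_0$ and pass to reduced schemes. Then $G$ permutes the components of $T$ transitively, and each is a Galois \'etale cover of a scheme radicial over $T_0$. Finite \'etale descent and invariance under radicial maps give the result.
\end{proof}

\subsection{Equivariant semistable reduction}
\begin{hypothesis}\label{hypo}
$X$ is integral of dimension $d$, the extension $F'/F$ is finite normal, and $(Y,Z)$ is a projective strictly semistable pair over $k'[[t']]$. We write $Z=Y_s\cup Z_h$, where $Y_s$ is the closed fiber and $Z_h$ is flat over $k'[[t']]$, and we put $X'=Y-Z$. A finite group $G$ acts compatibly on $(Y,Z)$ and on $F'/F$, and $f:X'\to X$ is a $G$-invariant alteration. We suppose that:
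\begin{enumerate}
\item $G$ induces all of $\Aut(F'/F)$, and $X'/G\to X$ is generically radicial;
\item two components of $Z$ in the same $G$-orbit are equal or disjoint.
\end{enumerate}
The subgroup of $G$ acting trivially on $F'$ is denoted by $G_0$.
\end{hypothesis}

A $p$-adic coefficient $E$ on $X$ is \emph{semistable on $Y$} if $f^*E$ extends to a locally free convergent log isocrystal on $(Y,Z)$ over $\V'$ with nilpotent residues. Morphisms extend uniquely to such extensions; see \cite[\S\S7.1, 7.3]{Liu} and \cite[Theorem 6.4.5]{KedS}. So the extension carries the Frobenius structure and the actions of $L$ and $G$. We again call it $E$. An $\ell$-adic coefficient is \emph{semistable on $Y$} if its pullback has unipotent local monodromy at every geometric point of $Y_s$.

\begin{proposition}\label{prop:ssr}
For finitely many coefficients on an integral $X$, there are data as in Hypothesis \ref{hypo} on which all of them are semistable.
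\end{proposition}
\begin{proof}
Choose a projective model $\ol X$ over $k[[t]]$ in which $\ol X-X$ supports a Cartier divisor. After an alteration making $X$ smooth over a finite extension of $F$, Liu's theorem \cite[Theorem 7.4.7]{Liu} gives an alteration $Y_1\to\ol X$, strictly semistable together with the preimage of $\ol X-X$, on which the $p$-adic coefficients extend with nilpotent residues.

Choose a finite normal extension of $F(X)$ which contains the function field of $Y_1$ and trivializes modulo $\ell^2$ a lattice in each $\ell$-adic coefficient. Joining the conjugates of a projective model dominating $Y_1$ gives an equivariant model $Y_2$. The equivariant form of de Jong's theorem (\cite[\S5]{dJ}, \cite[Proposition 4.4.1]{Vid}; see also \cite[\S4]{Zh}) gives a Galois alteration $Y\to Y_2$ and a strictly semistable pair satisfying (1) and (2), whose divisor contains the preimage of $\ol X-X$. Let $Z$ be that preimage.

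Log extensions with nilpotent residues pull back from $Y_1$ to $Y$. The $\ell$-adic local monodromy groups are pro-$\ell$, hence abelian by Abhyankar's lemma. They are quasi-unipotent by Grothendieck's theorem, and unipotent because of the congruence modulo $\ell^2$.
\end{proof}

\section{Types over finite fields}\label{sec:finite}
\subsection{Fibers and cohomology}
The types of an overconvergent $F$-isocrystal on a $k$-scheme are the types of its fibers at closed points.

\begin{theorem}[{\cite{Abe, AE}, \cite[Theorem 0.1.1]{KedC}}]\label{thm:comp}
Let $A$ be an absolutely irreducible overconvergent $F$-isocrystal on a smooth connected $k$-scheme. After twisting Frobenius by a constant, $\det A$ has finite order. In that case the Frobenius eigenvalues of $A$ are Weil numbers of absolute value $1$, its Frobenius polynomials are defined over one number field, and $A$ has a companion at each place of this field not above $p$.
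\end{theorem}

In particular an absolutely irreducible object has a single type. An object with only trivial types has traces in one number field, since the twisting constants of its constituents are algebraic.

\begin{lemma}\label{lem:types}
Let $A$ be an overconvergent $F$-isocrystal on a quasi-projective $k$-scheme $S$, with types in a set $T$. Then $H^i_{\rig,c}(S,A)$ has types in $T$, and so has $H^i_{\rig}(S,A)$ if $S$ is smooth. If $S$ is a smooth curve, the local $(\varphi,\nabla)$-modules at its punctures have types in $T$.
\end{lemma}
\begin{proof}
First let $S$ be a smooth affine curve. We may assume that $A$ is absolutely irreducible with finite determinant. The spaces $H^0_\rig(S,A)$ and $H^0_\rig(S,A^\vee)$ embed in fibers, so they have trivial type. By duality so has $H^2_{\rig,c}$, and $H^0_{\rig,c}=0$. An eigenvalue on $H^1_{\rig,c}$ is therefore an eigenvalue on $H^2_{\rig,c}$ or a reciprocal zero of the $L$-function. In the second case it occurs in the cohomology of every companion. It is then a unit away from $p$, and a Weil number by \cite[\S3.3]{Del}.

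For the punctures, use the exact sequence $H^0_\rig\to\bigoplus_x\ker N_x\to H^1_{\rig,c}$ of \cite[\S9]{Crew} and the relation $N\varphi=q\varphi N$.

For general $S$ we use induction on the dimension, by the d\'evissage of \cite{KedF, KedW}. Excision and finite \'etale pushforward reduce the assertion on $H_{\rig,c}$ to $S=\mathbb A^m$. Over a dense open subset of $\mathbb A^{m-1}$, the direct images with compact support are overconvergent $F$-isocrystals which commute with passage to fibers and satisfy the Leray spectral sequence. They have types in $T$ by the case of curves, so the induction hypothesis and excision apply. The assertion on $H_\rig$ follows by duality.
\end{proof}

\section{Specialization to the closed fiber}\label{sec:closed}
In this section we assume Hypothesis \ref{hypo}, and $E$ is a $p$-adic coefficient semistable on $Y$.

\subsection{Restriction to strata}
Let $Z_i$ be the components of $Z$. For a set $I$ of components containing at least one component of $Y_s$, the intersection $Z_I$ is smooth and projective over $k'$. The remaining components cut out a strict normal crossings divisor on it, with complement $Z_I^\circ$. For a point $y$ of $Y_s$, let $I(y)$ be the set of components through $y$.

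Locally $Y$ lifts to a $p$-adic formal scheme $\Yf$ \'etale over
\[
\V'[[t']]\langle x_1,\dots,x_{d+1}\rangle/(x_1\cdots x_m-t'),
\]
with $Z_i$ defined by $x_i$. Put $\Zf_I=V(x_i:i\in I)$. The log structure determines the ideals $(x_i)$ on every exact thickening. Hence the quotient $E|_I=E/\sum_{i\in I}x_iE$ and its residue operators $N_i$, $i\in I$, do not depend on the coordinates.

\begin{definition}
Let $\C_I$ be the category of convergent log isocrystals killed by the $x_i$ for $i\in I$, whose realizations are locally free over $\Zf_{I,K}$ with nilpotent residues, and which carry a Frobenius structure over $\Zf_{I,K}$.

For $A\in\C_I$, let $\gr A$ be the graded object for the filtration by the common kernels of the monomials of given degree in the $N_i$, $i\in I$. For a closed or geometric point $y$ of $Z_I$, let $\ol A_y$ be the fiber of $\gr(A|_{I(y)})$ at $y$. We put $E_I=\gr(E|_I)$.
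\end{definition}

In coordinates, an object of $\C_I$ is a log $\nabla$-module on $\Zf_{I,K}$ with commuting nilpotent endomorphisms $N_i$. By \cite[Lemma 3.2.14]{KedS}, kernels and cokernels are again locally free with nilpotent residues. So $\C_I$ is an abelian tensor category whose objects have finite length.

The objects with all $N_i=0$ are the convergent log $F$-isocrystals with nilpotent residues on $(Z_I,Z_I-Z_I^\circ)$. By \cite[Theorem 6.4.5]{KedS}, they are equivalent to the overconvergent $F$-isocrystals on $Z_I^\circ$ with unipotent monodromy. Traces and eigenvalues on $\ol A_y$ can be computed on the ungraded fiber for any choice of lifts. They are therefore compatible with exact sequences and tensor operations.

\begin{lemma}\label{lem:point}
Let $x$ be a closed point of $X'$ with residue field $k''((t''))$ and specialization $y$. The pullback $M$ of the log extension is a log lattice of $E_x$. There is a filtration of $M/t''M$ with graded object $\ol E_y\otimes K''$, compatible with Frobenius and with automorphisms of the situation.
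\end{lemma}
\begin{proof}
Lift $\Spec k''[[t'']]\to Y$ so that each $x_i$ with $i\in I(y)$ maps to a unit times a positive power of $t''$. The residue of $M$ is a linear combination of the $N_i$, so it is nilpotent. Modulo $t''$ the lift factors through $\Zf_{I(y)}$, and we pull back the filtration of $E|_{I(y)}$. A change of lift in the directions $x_i$ acts by $\exp(\sum c_iN_i)$, which is trivial on the graded object.
\end{proof}

\begin{lemma}\label{lem:simple}
After enlarging $L$, every object of $\C_I$ is an iterated extension of objects $A$ such that all the fibers $\ol A_y$, $y\in Z_I$, have one and the same type.
\end{lemma}
\begin{proof}
By the equivalence above, we can take each $A$ with $N_i=0$, supported on one component of $Z_I$, and absolutely irreducible on its open stratum. By Theorem \ref{thm:comp} it has a single type $c$ there. For a boundary point $y$ of that component, choose a smooth curve passing through $y$ and meeting $Z_I^\circ$. The proof of Lemma \ref{lem:point}, together with Lemma \ref{lem:lattice}, shows that $\ol A_y$ has the types of the local module at this puncture. These equal $c$ by Lemma \ref{lem:types}.
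\end{proof}

\subsection{Fixed points}
Let $w\in W_F$ have degree $n>0$. Let $G_w$ be the set of $g\in G$ with $g^*=w$ on $F'$; it is a coset of $G_0$. For $g\in G_w$ and $R=\ol F$, $\O_{\ol F}$ or $\ol k$, call a point $z\in Y(R)$ over $k'[[t']]$ \emph{$g$-fixed} if
\[
g\circ z=z\circ\Spec(w).
\]

The closed subgroup generated by $w$ is procyclic and maps onto $n\widehat\Z$, so it maps isomorphically. Thus $F_w$ is henselian with residue field $\mathbb F_{q^n}$, the extension $\ol F/F_w$ is unramified, and the value group of $F_w$ is divisible. The automorphism $g\times\Spec(w)$ is a descent datum on $Y\otimes\O_{\ol F}$. It defines a projective scheme $Y_g$ over $\O_{F_w}$, whose rational points are the $g$-fixed points. In particular the $g$-fixed points of $Y(\ol k)$ form the finite set $Y_g(\mathbb F_{q^n})$.

For such a point $y$, put
\[
\tau(g,y;E)=\Tr(g^*\varphi^n\mid\ol E_y).
\]
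For a semistable $\ell$-adic coefficient $\Lc$, filter its local monodromy representation at $y$ by the common kernels of monomials in the monodromy logarithms. Define $\tau(g,y;\Lc)$ to be the trace of $g\times\Spec(w)$ on the graded object.

\begin{lemma}\label{lem:fixed}
\begin{enumerate}
\item If $x\in X'(\ol F)$ is $g$-fixed with specialization $y$, then $f(x)\in X(F_w)$, and $\Tr(w\mid E_{f(x)})=\tau(g,y;E)$ for every coefficient $E$ semistable on $Y$.
\item Every $g$-fixed point $y\in Y(\ol k)$ outside $Z_h$ is the specialization of a $g$-fixed point of $X'(\ol F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the $p$-adic case (1) follows from Lemmas \ref{lem:lattice} and \ref{lem:point}. In the $\ell$-adic case it follows from the definition.

For (2), condition (2) of Hypothesis \ref{hypo} shows that $g$ preserves each of the $m$ components through $y$. These descend to Cartier divisors on $Y_g$. Choose local equations $x_1,\dots,x_m$ whose product is an element $a\in\O_{F_w}$ with the valuation of $t'$. They define a morphism to $\Spec\O_{F_w}[x_1,\dots,x_m]/(x_1\cdots x_m-a)$, which is smooth at $y$ by the fiberwise criterion. The target has a section through the origin of its closed fiber, because the value group is divisible. Hensel's lemma lifts it to a section through $y$, whose generic point avoids $Z$.
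\end{proof}

\subsection{Cohomology of strata}
Put $B=\V'[[t']]$, with the log structure given by $t'$. We write $H^*_\rel$ for log crystalline cohomology of $(Y,Z)$ over $B$, tensored with $\Q$. It is computed by the \v Cech--de Rham complex on the log PD envelopes of $Y$ in the products over $B$ of local lifts \cite[\S2]{HK}. These envelopes are completed PD polynomial algebras over any one lift. Adjoining $d\log t'$ to the differential forms gives the absolute cohomology $H^*_\abs$ and the Gauss--Manin operator $\theta=t'\partial_{t'}$ on $H^*_\rel$. An element of $G$ acts by functoriality, once we lift its action on $k'[[t']]$ to $B$.

From now on in this section, $I$ is a nonempty set of components of $Y_s$. Put $\Lambda_\abs=\Z^I$ and $\Lambda_\rel=\Z^I/\Z(1,\dots,1)$. The twist $(-b)$ multiplies $\varphi$ by $q^b$.

\begin{lemma}\label{lem:strata}
Let $A\in\C_I$ have $N_i=0$ for all $i\in I$, and let $?$ be $\abs$ or $\rel$. There is a finite spectral sequence, compatible with Frobenius and with automorphisms, which converges to $H^*_?(A)$ and whose initial terms in total degree $a+b$ are
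\[
H^a_\rig(Z_I^\circ,A)\otimes\textstyle\bigwedge^b\Lambda_?\,(-b).
\]
Consequently, for every $A\in\C_I$, the space $H^*_?(A)$ is finite dimensional, $\varphi$ is bijective on it, and its types are among those of $A$.
\end{lemma}
\begin{proof}
Filter the de Rham complex by the number of factors $d\log x_i$ with $i\in I$. The steps are subcomplexes because $N_i=0$. Taking residues identifies the $b$-th graded piece with $\bigwedge^b\Lambda_?$ tensored with the log de Rham complex of $A$ on $(Z_I,Z_I-Z_I^\circ)$, shifted by $b$. This is independent of coordinates, and Frobenius multiplies each residue by $q$. The cohomology of the latter complex is $H^*_\rig(Z_I^\circ,A)$ by Shiho's comparison theorems \cite[\S\S2.4, 3.1]{Shi2}. For the last assertion, pass to $\gr A$ and apply Lemma \ref{lem:types}.
\end{proof}

Put $H^i_s(E)=H^i_\rel(E/t'E)$. On each local lift the sequence
\[
0\to\O/(t')\to\bigoplus_i\O/(x_i)\to\bigoplus_{i<j}\O/(x_i,x_j)\to\cdots,
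\]
with indices running over the components of $Y_s$, is exact. It is compatible with log connections and Frobenius. We obtain an equivariant spectral sequence
\begin{equation}\label{eq:ss}
E_1^{a,b}=\bigoplus_{|I|=a+1}H^b_\rel(E|_I)\ \Longrightarrow\ H^{a+b}_s(E).
\end{equation}
So $H^i_s(E)$ is finite dimensional and $\varphi$ is bijective on it.

\subsection{Comparison with the generic fiber}\label{subsec:comparison}
Here $X'$ is regarded as a variety over $F'$.

\begin{proposition}\label{prop:comparison}
The module $M^i(E)=H^i_\rel(E)$ is a $G$-equivariant log lattice of $H^i(X',E)$, and $M^i(E)/t'M^i(E)=H^i_s(E)$.
\end{proposition}
\begin{proof}
A convergent log isocrystal is the isogeny class of a coherent $p$-torsion free crystal $\mathcal M$. Indeed, the construction of \cite[\S5.3]{Shi1} applies, as the local lifts are noetherian with finite log coordinates. Let $C$ be the relative cohomology complex of $\mathcal M$. It is derived $p$-complete. Modulo $p$ it computes the log de Rham cohomology of the coherent sheaf $\mathcal M/p$ on the proper scheme $Y$. Hence $C$ has finitely generated cohomology over $B$, and $M^i=M^i(E)$ is finitely generated over the principal ideal domain $B[1/p]$.

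We show that $M^i$ is free, by Steenbrink's residue argument. The Fitting ideal of its torsion submodule is stable under $\theta$. By Weierstrass preparation, the only nonzero $\theta$-stable ideals are the powers of $(t')$. So the torsion is $t'$-primary. Multiplication by $t'$ gives exact sequences
\[
0\to M^i/t'M^i\to H^i_s(E)\to M^{i+1}[t']\to0.
\]
The operator $N$ induced by $\theta$ on the middle term acts as $\theta$ on the left and as $\theta+1$ on the right. It is nilpotent, because $N\varphi=q\varphi N$ and $\varphi$ is bijective.

Let $T$ be the torsion submodule of $M^{i+1}$. Since $T/t'T$ embeds in $H^{i+1}_s(E)$, the operator $\theta$ is nilpotent on it. So the eigenvalues of $\theta$ on $T$ are nonnegative integers. On $T[t']$ the only possible eigenvalue is $-1$. Hence $T=0$. This proves freeness and the formula for $M^i/t'M^i$. The determinant of the linearized Frobenius generates a $\theta$-stable ideal and is nonzero at $t'=0$, so it is a unit.

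By flat base change, $M^i\otimes\E_{F'}$ is the log crystalline cohomology of the generic fiber of $(Y,Z)$. The maps comparing this with Berthelot's cohomology of $X'$ come from morphisms of de Rham complexes, so they respect $\varphi$, $\nabla$ and $G$. They are bijective by \cite[\S\S2.4, 3.1]{Shi2}, as one checks over the perfect closure of $F'$. With Theorem \ref{thm:finite} we get
\[
M^i\otimes\E_{F'}\simeq H^i(X',E)\otimes\E_{F'}.
\]
Extension of scalars from $\Ed_{F'}$ to $\E_{F'}$ is fully faithful on $(\varphi,\nabla)$-modules \cite[Theorem 5.1]{KedFF}, so this isomorphism descends.
\end{proof}

\section{Algebraicity theorem}\label{sec:alg}
\subsection{Decomposition by types}
\begin{proposition}\label{prop:idempotent}
Assume Hypothesis \ref{hypo}, and let $E$ be a $p$-adic coefficient semistable on $Y$. After enlarging $L$, there are orthogonal idempotents $e_c\in H^0_s(\End E)$, indexed by types and fixed by $\varphi$ and $G$, such that $e_c$ projects each $\ol E_y$ onto its part of type $c$.
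\end{proposition}
\begin{proof}
Let $0\to A'\to A\to A''\to0$ be exact in $\C_I$, where $A'$ and $A''$ have no type in common. Then $\mathcal H=\Hom(A'',A')$ has no trivial type. By Lemma \ref{lem:strata}, $1$ is not an eigenvalue of $\varphi$ on $H^*_\abs(\mathcal H)$. In the exact sequence
\[
H^0_\abs(\mathcal H)\to H^0_\abs(\Hom(A'',A))\to H^0_\abs(\End A'')\to H^1_\abs(\mathcal H),
\]
the middle map is therefore bijective on generalized $1$-eigenspaces. So the identity of $A''$ has a unique $\varphi$-invariant lift, and the extension splits.

By Lemma \ref{lem:simple} and induction on the length, $E|_I$ is a direct sum of objects having one type each. The decomposition is unique, since there are no nonzero morphisms between objects of different types. It is thus compatible with $G$ and with restriction to deeper strata. The projectors on the components of $Y_s$ agree on double intersections, and by \eqref{eq:ss} they define elements of $H^0_s(\End E)$.
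\end{proof}

\begin{corollary}\label{cor:constant}
For a $p$-adic coefficient $E$ on a connected $X$, the multiset of types of $E_x$ is independent of the closed point $x$.
\end{corollary}
\begin{proof}
We may assume that $X$ is integral and apply Proposition \ref{prop:ssr}. The closed fiber $Y_s$ is connected, so each $e_c$ has constant rank. Since $f$ is surjective, Lemmas \ref{lem:lattice} and \ref{lem:point} conclude.
\end{proof}

\subsection{Weil numbers and the field of traces}
\begin{remark}\label{rem:recurrence}
Let $\chi$ be a virtual character of a Weil group and $\Phi$ an element of positive degree. For any $w$, the sequence $\chi(w\Phi^m)$, $m\in\Z$, satisfies a linear recurrence with nonzero constant term. So $\chi$ vanishes if it vanishes in positive degree. Applying this to differences of conjugates, we see that a subfield containing the values of $\chi$ in positive degree contains all its values.
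\end{remark}

\begin{proposition}\label{prop:field}
Let $E$ be a $p$-adic coefficient on $X$ with only trivial types. Then one number field contains $\Tr(w\mid E_x)$ for all closed points $x$ and all $w\in W_{F(x)}$.
\end{proposition}
\begin{proof}
By Remark \ref{rem:recurrence} we need only consider $w$ of degree $n>0$. By noetherian induction it suffices to treat a dense open subset of an integral $X$. Apply Proposition \ref{prop:ssr}, and take the open subset over which $X'/G\to X$ is radicial. There $G$ is transitive on the geometric fibers of $f$. So a point fixed by $w$ lifts to a $g$-fixed point for some $g\in G_w$. By Lemma \ref{lem:fixed}, its trace is one of the numbers $\tau(g,y;E)$.

Let $S$ be the disjoint union of all strata $Z_I^\circ\subseteq Y_s$, regarded as a smooth $k$-scheme. The $E_I$ form a $G$-equivariant overconvergent $F$-isocrystal on $S$. It has only trivial types, because every closed point of $Y_s$ is a specialization from $X'$. Choose an embedding $G\subseteq\mathrm{GL}_m(k)$. The isocrystal descends to the smooth scheme $S'=(S\times\mathrm{GL}_m)/G$. By Lang's theorem, each $\tau(g,y;E)$ is its Frobenius trace at a point of $S'(\mathbb F_{q^n})$. Now apply Theorem \ref{thm:comp}.
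\end{proof}

Let $X$ be smooth and geometrically connected. We call $E$ \emph{geometrically irreducible} if its underlying isocrystal over $\E_F\otimes_KL$, without Frobenius or derivation in $t$, is absolutely irreducible. By Schur's lemma, $H^0(X,\End E)$ then has rank one over $\Ed_F\otimes_KL$. The first main theorem needs only this consequence.

\begin{theorem}[Algebraicity theorem]\label{thm:main}
Let $X$ be a smooth geometrically connected $F$-variety, and $E$ a $K$-valued overconvergent $F$-isocrystal of rank $r$ on $X$. Suppose that $H^0(X,\End E)$ has rank one and that $\det E$ has finite order. Then the following hold for all closed points $x$ and all $w\in W_{F(x)}$.
\begin{enumerate}
\item The eigenvalues of $w$ on $\WD(E_x)$ are Weil numbers.
\item The traces $\Tr(w\mid E_x)$ lie in a number field independent of $x$ and $w$.
\item If $w$ has degree $n\ne0$, each eigenvalue $\alpha$ satisfies $|v(\alpha)/n|\le(r-1)/2$.
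\end{enumerate}
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:ssr}. By Galois theory, $X'/G_0\to X_{F'}$ is generically radicial. By excision, $H^{2d}_c$ is unchanged on passing to a dense open subset. So Lemma \ref{lem:quotient} and Poincar\'e duality give
\[
H^0(X',\End E)^{G_0}=H^0(X_{F'},\End E),
\]
which has rank one. The group $G_0$ acts $B$-linearly on $M^0(\End E)$, so its invariants commute with base change. By Proposition \ref{prop:comparison}, $H^0_s(\End E)^{G_0}$ has rank one over $K'\otimes_KL$.

Each nonzero idempotent $e_c$ of Proposition \ref{prop:idempotent} generates a free submodule of rank one: its annihilator is Frobenius stable, and Frobenius permutes the factors of $K'\otimes_KL$ transitively. These submodules are independent. Hence only one type $c$ occurs on $Y_s$, and by Lemma \ref{lem:point} only $c$ occurs on $X$. As $\det E$ has finite order, $c^r=1$, and so $c=1$. This proves (1), and Proposition \ref{prop:field} gives (2).

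For (3), pull $E$ back to $X_{\ol F}$. Its endomorphisms are still scalars, also after enlarging $L$. Restriction from overconvergent to convergent $F$-isocrystals is fully faithful \cite[Theorem 1.1]{KedFF}, so it is indecomposable as a convergent $F$-isocrystal. By \cite[Theorem 1.1.5]{DK}, consecutive generic slopes of such an object differ by at most $1$. Their sum is $0$, so they lie in $[-\frac{r-1}2,\frac{r-1}2]$.

Newton polygons rise under specialization and keep their endpoints \cite[Theorem 2.3.1]{Katz}. So the slopes of $E_x$ over $\ol F$ lie in the same interval. After a finite extension, $E_x$ has a log lattice. Applying specialization once more to its underlying $\varphi$-module bounds the slopes of its closed fiber. These are the numbers $v(\alpha)/n$, by the proof of Lemma \ref{lem:lattice}.
\end{proof}

\subsection{The case of good reduction}
\begin{theorem}\label{thm:good}
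Let $Y$ be smooth and projective over $k[[t]]$ with geometrically connected generic fiber $X$. Let $E$ be a geometrically irreducible $p$-adic coefficient on $X$ with finite determinant, semistable on $(Y,Y_s)$. Then every $\WD(E_x)$ is unramified and pure of weight $0$. For each $\iota:\ol\Q_p\simeq\ol\Q_\ell$ with $\ell\ne p$, there is a lisse sheaf $\Lc$ on $Y$ with the same traces as $E$ under $\iota$. The spaces $H^i(X,E)$ and $H^i(X_{\ol F},\Lc)$ are unramified and pure of weight $i$, with the same Frobenius polynomial.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:comparison}, $H^0_s(\End E)=L$. The residue along $Y_s$ is a nilpotent element of this algebra, so it vanishes. Thus $E_s=E/tE$ is a convergent $F$-isocrystal on $Y_s$. We claim that it is absolutely irreducible.

Let $A\subseteq E_s$ have rank $m>0$, and let $r$ be the rank of $E$. By Theorem \ref{thm:comp}, some $(\det A)^{\otimes e}$ with $e>0$ is constant. It is spanned by a section $u\in H^0_s(V)$, where $V=(\bigwedge^mE)^{\otimes e}$.

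The underlying isocrystal of $V$ on $X$ is semisimple, since it is a tensor construction on an irreducible one. So the pairing of $M^0(V)$ with $M^0(V^\vee)$ is perfect over $\E_F$. Its determinant generates a $\theta$-stable ideal $(t^a)$, and $a=0$ because the residues are nilpotent. Hence there is $\xi\in H^0_s(V^\vee)$ with $\xi(u)=1$.

Define a horizontal endomorphism $\mu$ of $E_s$ by $\Tr(\mu b)=\xi(b\cdot u)$, where $b\in\End E_s$ acts on $V$ as a derivation. Then $\mu$ is a scalar. In one fiber, take for $b$ first the identity and then a projector onto $A$. Both multiply $u$ by $me$. So $r\mu=m\mu=me$, and $m=r$. This holds for every $L$ and proves the claim.

By Theorem \ref{thm:comp}, $E_s$ is pure of weight $0$ and has a companion. The companion extends to $Y$, since $\pi_1(Y_s)=\pi_1(Y)$. Lemma \ref{lem:point} gives the assertions on fibers. Proposition \ref{prop:comparison} and smooth proper base change identify the two cohomologies with those of $Y_s$. These are pure of weight $i$ \cite{KedW, Del}, which also forces $N=0$. They give the same $L$-function, and purity separates the degrees.
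\end{proof}

\section{Trace formula}\label{sec:trace}
\subsection{The semistable case}
Assume Hypothesis \ref{hypo}. Let $w$ have degree $n>0$ and let $g\in G_w$. For a semistable $\ell$-adic coefficient, let $\gamma$ be the operator induced by $g\times\Spec(w)$ on $H^i_c(X'\otimes_{F'}\ol F,-)$. For a semistable $p$-adic coefficient $E$, duality shows that $M^{2d-i}(E^\vee)^\vee(-d)$ is a log lattice of $H^i_c(X',E)$. In this case let $\gamma$ be $g^*\varphi^n$ on its reduction modulo $t'$.

\begin{proposition}\label{prop:trace}
For every coefficient $E$ semistable on $Y$,
\[
\Tr\bigl(\gamma\mid H^*_c(X',E)\bigr)=\sum_y(1-q^n)^{|I(y)|-1}\,\tau(g,y;E),
\]
where $y$ runs over the $g$-fixed points of $Y(\ol k)$ outside $Z_h$.
\end{proposition}
\begin{proof}
Let $E$ be $p$-adic. By Proposition \ref{prop:comparison}, the left side equals $q^{nd}\Tr(\gamma^{-1}\mid H^*_s(E^\vee))$. We compute it by \eqref{eq:ss} and Lemma \ref{lem:strata}. Only the sets $I$ with $gI=I$ and $Z_I\neq\emptyset$ contribute, and $g$ fixes each element of such an $I$. With $m=|I|$, the contribution is
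\[
q^{nd}(-1)^{m-1}(1-q^{-n})^{m-1}\Tr\bigl(\gamma^{-1}\mid H^*_\rig(Z_I^\circ,(E^\vee)_I)\bigr).
\]
The stratum has dimension $d-m+1$. By Poincar\'e duality on it, the contribution equals
\[
(1-q^n)^{m-1}\Tr\bigl(\gamma\mid H^*_{\rig,c}(Z_I^\circ,((E^\vee)_I)^\vee)\bigr).
\]
Here $\gamma$ is the Frobenius of the corresponding stratum of $Y_g$ over $\mathbb F_{q^n}$. The local traces of $((E^\vee)_I)^\vee$ are the numbers $\tau(g,y;E)$. The trace formula of \'Etesse and Le Stum \cite{ELS} gives the result.

Let $E$ be $\ell$-adic, and extend it by zero to the generic fiber of $Y$. For the constant sheaf on $X'$, the stalk of $R^b\Psi$ at $y$ is $0$ if $y\in Z_h$, and is $\bigwedge^b\Lambda_\rel\otimes\ol\Q_\ell(-b)$ with $I=I(y)$ otherwise \cite{Ill}. On the strict henselization at $y$, the sheaf $E$ has a canonical filtration with constant graded pieces. So the trace on the stalk of $R\Psi$ at a $g$-fixed point is $0$ in the first case and $(1-q^n)^{|I(y)|-1}\tau(g,y;E)$ in the second. Proper base change and Grothendieck's trace formula on the closed fiber of $Y_g$ conclude.
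\end{proof}

\subsection{The general case}
We can now prove the second main theorem.

\begin{theorem}[Trace formula]\label{thm:trace}
Let $X$ be a quasi-projective $F$-scheme, $w\in W_F$ an element of positive degree, and $\mathcal S$ a finite set of $p$-adic and $\ell$-adic coefficients on $X$. There are points $x_1,\dots,x_m\in X(F_w)$ and rational numbers $c_1,\dots,c_m$ such that, for all $E\in\mathcal S$,
\[
\Tr\bigl(w\mid H^*_c(X,E)\bigr)=\sum_{j=1}^mc_j\Tr(w\mid E_{x_j}).
\]
\end{theorem}
\begin{proof}
We use induction on $\dim X$. By excision and the induction hypothesis, the assertion for a scheme is equivalent to the assertion for a dense open subset. So we may assume that $X$ is integral, and apply Proposition \ref{prop:ssr} to $\mathcal S$. The map $X'/G\to X$ is a universal homeomorphism over a dense open subset. By Lemma \ref{lem:quotient}, it suffices to treat $X'/G$.

The map $X'/G_0\to(X'/G)\otimes_FF'$ is a universal homeomorphism. By Lemma \ref{lem:quotient}, the extension of $H^i_c(X'/G,E)$ to $F'$ is $H^i_c(X',E)^{G_0}$, and $w$ acts on it through any $g\in G_w$. Average over $G_w$, using Lemma \ref{lem:lattice} in the $p$-adic case. With $n$ the degree of $w$, Proposition \ref{prop:trace} gives
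\[
\Tr\bigl(w\mid H^*_c(X'/G,E)\bigr)=\frac1{|G_0|}\sum_{g\in G_w}\sum_y(1-q^n)^{|I(y)|-1}\,\tau(g,y;E).
\]
For each pair $(g,y)$, choose a $g$-fixed lift of $y$ by Lemma \ref{lem:fixed}(2). This choice does not depend on $E$. By Lemma \ref{lem:fixed}(1), $\tau(g,y;E)$ is the trace of $w$ at the image of this lift.
\end{proof}

\section{Application to rigid cohomology}\label{sec:app}
\subsection{Algebraicity of cohomology}
\begin{theorem}
Let $E$ be a $p$-adic coefficient on a connected quasi-projective $F$-scheme $X$. Suppose that the Frobenius eigenvalues at one closed point are Weil numbers, as holds under the hypotheses of Theorem \ref{thm:main}. Then the eigenvalues of every $w\in W_F$ on every $\WD(H^i_c(X,E))$ are Weil numbers. The alternating traces lie in the number field generated by the traces of $E$.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:constant}, $E$ has only trivial types. We show by induction on the dimension that this property of a coefficient implies the first assertion. Excision and Lemma \ref{lem:quotient} reduce it to $H^i_c(X',E)$, and duality reduces it to $H^i(X',E^\vee)$. By Lemma \ref{lem:point}, each $E^\vee|_I$ has only trivial types. So has $H^i_s(E^\vee)$, by Lemma \ref{lem:strata} and \eqref{eq:ss}. Proposition \ref{prop:comparison} and Lemma \ref{lem:lattice} conclude.

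The second assertion follows from Proposition \ref{prop:field}, Theorem \ref{thm:trace} and Remark \ref{rem:recurrence}.
\end{proof}

\subsection{Independence of $\ell$}
\begin{theorem}\label{thm:indep}
Let $X$ be a quasi-projective $F$-scheme, $E$ a $K$-valued overconvergent $F$-isocrystal on $X$, and $\Lc$ a lisse $\ol\Q_\ell$-sheaf on $X$ with $\ell\neq p$. Let $\iota:\ol\Q_p\simeq\ol\Q_\ell$ satisfy $\iota\Tr(w\mid E_x)=\Tr(w\mid\Lc_x)$ for all closed points $x$ and all $w\in W_{F(x)}$. Then, for all $w\in W_F$,
\[
\iota\sum_i(-1)^i\Tr\bigl(w\mid\WD(H^i_c(X,E))\bigr)=\sum_i(-1)^i\Tr\bigl(w\mid H^i_c(X_{\ol F},\Lc)\bigr).
\]
In particular the two cohomologies have the same Euler characteristic and the same alternating sum of Swan conductors.
\end{theorem}
\begin{proof}
For $w$ of positive degree, apply Theorem \ref{thm:trace} to $\{E,\Lc\}$. Remark \ref{rem:recurrence} gives the other degrees. The dimension and the Swan conductor of a virtual representation depend only on its character on inertia.
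\end{proof}

\end{document}
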